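\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\add}{\opname{add}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\ad}{\opname{ad}}
\newcommand{\cone}{\opname{cone}}
\newcommand{\Hb}{\Hom^{\bullet}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\co}{\mathcal{O}}
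\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\ms}{\mathfrak{s}}

\begin{document}
\title[A Tits alternative for Ringel--Hall Lie algebras]
{A Tits alternative for Ringel--Hall Lie algebras of root categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an exceptional sequence in a $2$-periodic algebraic triangulated
category over a finite field, for instance the simple modules of a triangular
algebra in its root category. We prove that the Ringel--Hall Lie algebra
generated by the sequence either contains a free Lie algebra of rank two or
has at most quadratic growth, and we list all sequences of the second kind.
It follows that $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$
are the only simply-laced elliptic Lie algebras which can be realized in this
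way, and that no toroidal Lie algebra in three or more variables can. We also
show that for the $14$ exceptional unimodular singularities the Ringel--Hall
Lie algebra differs from the Lie algebra defined by vertex operators.
\end{abstract}

\maketitle

\section{Introduction}

Peng and Xiao \cite{PX} attached a Lie algebra to every $\Hom$-finite
$2$-periodic triangulated category over a finite field. For the root category
of a hereditary algebra, the simple modules and their shifts generate the
corresponding derived Kac--Moody algebra. Lin and Peng \cite{LP} went one step
beyond Kac--Moody theory. From tubular algebras they obtained the elliptic Lie
algebras of Saito and Yoshii \cite{SY} of types $D_4^{(1,1)}$, $E_6^{(1,1)}$,
$E_7^{(1,1)}$ and $E_8^{(1,1)}$. Crawley-Boevey \cite{CB2} found the loop
algebras of star-shaped diagrams in the same way.

Fu \cite{Fu} defined a root category $\cR_A$ for every algebra $A$ of finite
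global dimension, with two questions in view. The first is whether the
remaining elliptic Lie algebras are Ringel--Hall Lie algebras. He observed that
every elliptic root lattice is the Grothendieck group of a category $\cR_A$
built by triangular extensions, and asked how the two Lie algebras are related
\cite[\S 3.2]{Fu}. The second question goes back to Saito \cite{Sa}, see
\cite[\S 3.1]{Fu}. One can attach a Lie algebra to each of the $14$ exceptional
unimodular singularities by the Ringel--Hall construction, and another one by
vertex operators, and one would like to compare them. Later work has computed
further examples \cite{FY} and has related the construction to Bridgeland's Hall
algebra \cite{FLX}, but as far as we know both questions have remained open.

In the realizations of \cite{PX,LP}, and in the candidates just mentioned, the
generators form an exceptional sequence. Our main result, Theorem~\ref{t:main},
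is an alternative for the Lie algebra $\mg(\bE)$ generated by an arbitrary
connected exceptional sequence $\bE$ in a $2$-periodic algebraic triangulated
category. Either $\mg(\bE)$ contains a free Lie algebra of rank two, or $\bE$
can be mutated into a standard sequence for one of the following: a Dynkin
quiver, a domestic weighted projective line, a quiver of type $\widetilde A$
with a nontrivial $\Z/2$-grading, or a tubular weighted projective line. In
these four cases $\mg(\bE)$ has polynomial growth of degree $0$, $1$, $1$ and
$2$. No assumption is made on the Euler form, on the global dimension or on the
higher products.

This answers the first question, in the negative, for all exceptional
sequences: the list of Lin and Peng is complete. More precisely, if $\mg(\bE)$
maps onto $\ms\otimes\C[t_1^{\pm1},\dots,t_m^{\pm1}]$, with $\ms$ simple and
$m\ge2$, then outside their four cases the kernel contains a free Lie algebra of
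rank two (Corollary~\ref{c:elliptic}). For the second question we show that the
Ringel--Hall Lie algebra has roots of unbounded square length, whereas the
vertex operator construction has none of square length greater than $2$
(Theorem~\ref{t:saito}). We do not treat generators which cannot be ordered into
an exceptional sequence, see Remark~\ref{r:scope}.

The free subalgebras are found by degenerating the Lie algebra to the Hall
algebra of a bimodule problem, and then counting flags in string-like objects
with the help of a torus action. Degenerations of this kind are studied in
\cite{FG}, and torus actions are used for string modules in \cite{Ce,Ha}. The
classification proceeds by adding one object at a time, in the spirit of the
work of Barot and de la Pe\~na \cite{BP} on derived tubular algebras.

The sections are arranged as follows. Section~\ref{s:hall} defines $\mg(\bE)$,
shows that it is invariant under mutation and describes the four families.
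Section~\ref{s:free} constructs free subalgebras. Section~\ref{s:class} contains
the classification, and Section~\ref{s:appl} the two applications.

Throughout, $k$ is a finite field, $K$ runs through its finite extensions and
$q=|K|$. Algebras are given by quivers with relations over $k$, and are called
triangular if the quiver has no oriented cycle. Weighted points are
$k$-rational. The prefix \emph{super} and the words \emph{even} and \emph{odd}
refer to $\Z/2$-gradings, while \emph{graded} refers to $\Z$-gradings.

\section{Ringel--Hall Lie algebras of exceptional sequences}\label{s:hall}

\subsection{Exceptional sequences}
Let $\cR$ be the homotopy category of a pretriangulated $\Z/2$-graded dg
$k$-category, and assume that it is $\Hom$-finite. Root categories are of this
form \cite[\S 2.3]{Fu}. Put $\Hom^i(X,Y)=\cR(X,\Sigma^iY)$ and
$\Hb=\Hom^0\oplus\Hom^1$. The Euler form is
$\chi=\dim\Hom^0-\dim\Hom^1$, and $(-,-)$ is its symmetrization.

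An object $E$ is \emph{exceptional} if $\Hb(E,E)=k$. A sequence
$\bE=(E_1,\dots,E_n)$ of such objects is \emph{exceptional} if $\Hb(E_j,E_i)=0$
for $j>i$. The triangulated subcategory $\langle\bE\rangle$ which it generates is
Krull--Schmidt and admissible, and the classes of the $E_i$ form a basis of its
Grothendieck group. It is determined by the minimal $A_\infty$-structure on
$\bigoplus\Hb(E_i,E_j)$, and we identify sequences for which these structures are
isomorphic. We always take $\cR$ to be generated by an exceptional sequence.
Extension of scalars gives categories $\cR^K$.

The \emph{dimension} of an exceptional pair $(E,F)$ is $\dim\Hb(E,F)$. A pair of
dimension $2$ is a \emph{Kronecker pair}. It is \emph{twisted} if $\Hom^0(E,F)$
and $\Hom^1(E,F)$ are both nonzero. Two objects are \emph{orthogonal} if $\Hb$
vanishes in both directions. Join two members of $\bE$ by an edge if they are not
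orthogonal. We call $\bE$ \emph{connected} if this graph is connected, that is,
if $\langle\bE\rangle$ is indecomposable.

Left mutation replaces consecutive members $(E,F)$ by $(L_EF,E)$, where
$L_EF=\cone(\Hb(E,F)\otimes E\to F)$. Right mutation is its inverse \cite{Bo}.
Two sequences are \emph{equivalent} if they are related by mutations and by
shifts of members. A \emph{minor} of $\bE$ is a subsequence of an equivalent
sequence. We use the following standard facts.
\begin{itemize}
\item[(E1)] Any subsequence can be moved, unchanged, to the end of the sequence
by mutating the other members. In particular a minor of a minor is a minor.
\item[(E2)] For a triangular algebra, the sequence of simple modules is
equivalent to that of indecomposable projectives. If $E$ is a member of $\bE$, so
are its images under the powers of the Serre functor of $\langle\bE\rangle$, after
passing to equivalent sequences \cite{Bo}.
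\item[(E3)] For a Dynkin quiver, all complete exceptional sequences in the root
category are equivalent, and every indecomposable object occurs in one of them
\cite{CB1,Ri}.
\end{itemize}

\subsection{The Ringel--Hall Lie algebra}
Let $F_{YX}^Z$ be the number of orbits of $\Aut X\times\Aut Y$ on the set of
triangles $X\to Z\to Y\to\Sigma X$ in $\cR^K$. It is also the number of
$\Aut X$-orbits of morphisms $X\to Z$ with cone $Y$, see \cite[Lemma 5.1]{Fu}. The
Lie algebra $\mg(\cR^K)$ of Peng and Xiao is defined over $\Z/(q-1)$. It is the
direct sum of a Cartan part $\mh$, coming from the Grothendieck group, and of the
free module on symbols $u_X$ indexed by the indecomposable objects. One has
$[\mh,\mh]=0$, $[h_X,u_Y]=(X,Y)u_Y$ and
\[
[u_X,u_Y]=\sum_{Z\ \text{indec.}}(F_{YX}^Z-F_{XY}^Z)\,u_Z
-\delta_{X,\Sigma Y}\,\frac{h_X}{\dim(\End X/\opname{rad}\End X)} .
\]
See \cite{PX}, and \cite[\S 5.2]{Fu} or \cite{XXZ} for categories in which an
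indecomposable object may have class zero. The suspension $\Sigma$ acts as an
automorphism.

Put $\G=\prod_K\mg(\cR^K)$. If $X\in\cR$ stays indecomposable over every $K$, we
write $u_X\in\G$ for the family $(u_{X^K})_K$. Following \cite{PX,LP,Fu}, let
$\mg(\bE)$ be the subalgebra of $\G\otimes\C$ generated by the elements $u_{E_i}$
and $u_{\Sigma E_i}$. It is graded by the Grothendieck group. If $\bE$ consists of
the simple modules of a triangular algebra $A$, we denote it by $\mg(A)$.

We call a Lie algebra \emph{large} if it contains a free Lie algebra of rank two,
and \emph{small} otherwise. The same words apply to $\bE$ through $\mg(\bE)$. A
Lie algebra of polynomial growth is small. Enlarging $k$ replaces $\mg(\bE)$ by a
quotient, so we may do this when we prove that $\bE$ is large. Passing to the
opposite category does not change $\mg(\bE)$ up to isomorphism, so every
statement below has a dual.

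\begin{lemma}\label{l:lines}
Suppose that $\End X$, $\End Y$ and $\End Z$ are local with residue field $K$.
Then $F_{YX}^Z$ is congruent modulo $q-1$ to the number of lines in
$\Hom^1(Y,X)$ whose nonzero elements have middle term $Z$.
\end{lemma}
\begin{proof}
Let $W$ be the set of triangles. None of the maps in such a triangle is zero.
Hence the stabilizers for the actions of $\Aut X\times\Aut Y$ and of $\Aut Z$ on
$W$ have the form $1+N$, with $N$ a subspace of the radical. Each of the three
automorphism groups has order $q-1$ times a power of $q$. The orbits of $\Aut Z$
correspond to the elements of $\Hom^1(Y,X)$ with middle term $Z$. So
$|W|/(q-1)^2$ is a sum of powers of $q$ indexed by the lines in question. It is
also a sum of $F_{YX}^Z$ powers of $q$.
\end{proof}

\subsection{Mutations}

\begin{proposition}\label{p:mutation}
Equivalent sequences generate the same Lie algebra. In particular, minors of a
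small sequence are small. Moreover, if $(E,F)$ is an exceptional pair and
$b=\dim\Hom^1(E,F)$, then $(\ad u_E)^{b+1}u_F=0=(\ad u_F)^{b+1}u_E$.
\end{proposition}
\begin{proof}
Let $V=\Hb(E,F)$ and $a=\dim V^0$. For a subsuperspace $U\subseteq V$ put
$Z_U=\cone(U\otimes E\to F)$. These objects are pairwise non-isomorphic, and their
endomorphism rings are local with residue field $K$. We have
$\Hom^1(E,Z_U)=V^1/U^1$, and the middle term of the class of $v$ is $Z_{U+Kv}$.
We have $\Hom^1(Z_U,E)=(U^0)^*$, and the middle term of $\xi$ is
$Z_{\ker\xi\oplus U^1}$. Let $u_{i,j}$ be the sum of the $u_{Z_U}$ with
$\dim U^0=i$ and $\dim U^1=j$. A projective space of dimension $r-1$ has $r$
points modulo $q-1$, so Lemma~\ref{l:lines} gives
\begin{align*}
[u_E,u_{i,j}]&=(a-i+1)u_{i-1,j}-(j+1)u_{i,j+1},\\
[u_{\Sigma E},u_{i,j}]&=(b-j+1)u_{i,j-1}-(i+1)u_{i+1,j}.
\end{align*}
Here $u_{0,0}=u_F$. By induction on $i+j$, all $u_{i,j}$ lie in $\mg(E,F)$. In
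particular $u_{L_EF}=u_{a,b}$ does, and so does its image under $\Sigma$. The first
formula also gives $(\ad u_E)^{b+1}u_F=0$. The remaining assertions are dual.
\end{proof}

\subsection{Four families of examples}\label{s:examples}
For a Dynkin quiver $Q$, the Lie algebra $\mg(kQ)$ is the simple Lie algebra of
type $Q$ \cite{PX}.

Let $\X$ be a weighted projective line with weights $p_1,\dots,p_r$ \cite{GL}. Let
$\bE_\X$ be the sequence, in the root category of $\coh\X$, formed by the simple
sheaves $S$ with $\Hom(\co,S)=0$, followed by $\co$ and $\co(\vec c)$. The members
other than $\co(\vec c)$ are the vertices of a star with arms of lengths $p_j-1$.
The curve $\X$ is \emph{domestic} if this star is a Dynkin diagram, and
\emph{tubular} if it is Euclidean. The domestic curves are derived equivalent to
the Euclidean quivers.

Finally, let $Q$ be a quiver which consists of two paths from a source to a sink.
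Declare one arrow odd and the others even. The simple modules over the
superalgebra $kQ$ form an exceptional sequence in the perfect derived category of
$\Z/2$-graded dg modules. We call it a \emph{twisted cycle}.

\begin{proposition}\label{p:examples}
\begin{itemize}
\item[1)] If $\X$ is domestic, then $\mg(\bE_\X)$ is a central extension of
$\ms\otimes\C[t^{\pm1}]$ with $\ms$ simple, and has linear growth.
\item[2)] If $\X$ is tubular, then $\mg(\bE_\X)$ is a central extension of
$\ms\otimes\C[t_1^{\pm1},t_2^{\pm1}]$ with $\ms$ of type $D_4$, $E_6$, $E_7$ or
$E_8$, and has quadratic growth.
\item[3)] The Lie algebra of a twisted cycle has linear growth.
\end{itemize}
In all these cases the form $(-,-)$ is positive semidefinite.
\end{proposition}
\begin{proof}
Crawley-Boevey \cite[Theorem 2]{CB2} gives elements of $\mg(\cR^K)$ which satisfy
the defining relations of the loop algebra of the star. In the cases 1) and 2)
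this loop algebra is the universal central extension of the stated Lie algebra
\cite{MRY}. The elements $\pm u_E$ and $\pm u_{\Sigma E}$, for $E$ in $\bE_\X$, are
the images of a set of generators. So $\mg(\bE_\X)$ is its quotient by a proper
graded ideal, and such an ideal is central. The root spaces have bounded
dimension, which gives the growth.

Let $(S_1,\dots,S_n)$ be a twisted cycle. Take the $2n$ objects $S_i,\Sigma S_i$ as
vertices of a graph, and join $X$ and $Y$ if $\Hom^1(X,Y)$ or $\Hom^1(Y,X)$ is
nonzero. This graph is a double cover of $Q$. It is connected because exactly one
arrow is odd, so it is a cycle of length $2n$. Filter the Lie algebra by word
length in the generators, with the Cartan part in degree $0$. By
Proposition~\ref{p:mutation}, and because $[u_{S_i},u_{\Sigma S_i}]\in\mh$, the
generators satisfy the Serre relations of type $A_{2n-1}^{(1)}$ in the associated
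graded algebra. Hence its part of positive degree is a quotient of the positive
part of that affine algebra \cite[Theorem 9.11]{Kac}, and the growth is at most
linear. The projectives at the sink and the source form a Kronecker pair, whose
mutations give infinitely many independent elements $u_X$.

The last assertion is well known for $\X$. For a twisted cycle, $(x,x)$ is a sum
of terms $(x_i\pm x_j)^2$, one for each arrow.
\end{proof}

In case 1) the Lie algebra is the derived affine algebra \cite{PX}, and case 2)
is the one in which Lin and Peng \cite{LP} obtain the elliptic Lie algebras. The
double cover in 3) is the one used by Berman \cite{Be} for GIM Lie algebras.

The last three families have a common description. A \emph{squid} is an
exceptional sequence $(\bF_1,\dots,\bF_r,L_0,L_1)$, with $r\ge0$ and
$\bF_j=(F_{j,p_j-1},\dots,F_{j,1})$, which has the following properties.
\begin{itemize}
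\item[$\circ$] $(L_0,L_1)$ is a Kronecker pair.
\item[$\circ$] The pairs $(F_{j,l+1},F_{j,l})$, $(F_{j,1},L_0)$ and $(F_{j,1},L_1)$
have dimension $1$, and all other pairs have dimension $0$.
\item[$\circ$] The annihilator of $\Hb(F_{j,1},L_0)$ in $\Hb(L_0,L_1)$ is a line
$x_j$, and these lines are pairwise distinct.
\end{itemize}

\begin{lemma}\label{l:squid}
A squid is equivalent to some $\bE_\X$ or to a twisted cycle.
\end{lemma}
\begin{proof}
The only products which can be nonzero, apart from those with identities, are the
compositions $F_{j,1}\to L_0\to L_1$. All others, including the higher ones, land
in zero spaces. So a squid is determined up to shifts by the superspace
$\Hb(L_0,L_1)$, the lines $x_j$ and the numbers $p_j$. If $(L_0,L_1)$ is not twisted,
all such data are realized by the sequences $\bE_\X$.

If it is twisted, there are only two homogeneous lines, so $r\le2$. Take the
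twisted cycle with paths of lengths $p_1$ and $p_2$, where a missing $p_j$ is $1$.
By (E2) it is equivalent to the sequence of projectives $P_v$. For an inner vertex
$v$ with arrow $v\to v'$, the left mutation of $P_v$ through $P_{v'}$ is the simple
module $S_v$. Doing this for all inner vertices, starting next to the source,
gives the inner simples followed by the projectives at the sink and the source.
This is a squid with the required data.
\end{proof}

\section{Free Lie subalgebras}\label{s:free}

\subsection{Leading terms}\label{s:leading}
Fix an exceptional object $E$ and an object $G$ with $\Hb(G,E)=0$. Every $Z$ lies
in a triangle
\[
Z'\to Z\to Z''\to\Sigma Z',\qquad \Hb(Z',E)=0,\quad Z''\in\add(E\oplus\Sigma E),
\]
and $Z'$, $Z''$ are exact functors of $Z$. The function
\[
d(Z)=\dim\Hb(G,Z')+\dim\Hb(E,Z'')
\]
is subadditive on triangles. So we obtain a filtration of the Lie algebra
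$\mg(\cR^K)$ by placing $u_Z$ in degree $d(Z)$ and $\mh$ in degree $0$.

Let $\cb$ be the full subcategory of objects $Z$ with $Z'\in\add(G\oplus\Sigma G)$.
Put $\Lambda=\Hb(G,G)$ and $V=\Hb(E,G)$. A \emph{triple} $T=(U,P,\delta)$ consists of
a finite-dimensional superspace $U$, a finitely generated projective right
$\Lambda$-supermodule $P$ and an even linear map $\delta:U\to P\otimes_\Lambda V$. An
object $Z\in\cb$ defines a triple: $Z''=\Sigma(U\otimes E)$, $P=\Hb(G,Z')$, and
$\delta:U\to\Hb(E,Z')$ is the connecting morphism. This functor is full and dense,
and its kernel $J$ satisfies $J^2=0$. We therefore identify the isomorphism classes
of objects of $\cb$ with those of triples.

A \emph{subobject} of $T$ is a subsuperspace $U_1\subseteq U$ together with a direct
summand $P_1\subseteq P$ such that $\delta(U_1)\subseteq P_1\otimes_\Lambda V$. Integer
valued functions on isomorphism classes of triples form an associative algebra
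under
\[
(f*g)(T)=\sum_{T_1\subseteq T}f(T_1)\,g(T/T_1).
\]
Let $1_Z$ be the characteristic function of the class of $Z$.

\begin{lemma}\label{l:leading}
Let $Z_1,Z_2\in\cb$ be indecomposable. Modulo $q-1$, the function
$1_{Z_1}*1_{Z_2}-1_{Z_2}*1_{Z_1}$ is supported on indecomposable objects, and it is
the part of degree $d(Z_1)+d(Z_2)$ of $[u_{Z_1},u_{Z_2}]$.
\end{lemma}
\begin{proof}
Let $T=T_a\oplus T_b$ with both summands nonzero, and let $K^*$ act by scaling
$T_b$. It acts freely on the subobjects which are not the sum of a subobject of
$T_a$ and one of $T_b$. Among the remaining subobjects, only $T_a$ and $T_b$ can be
indecomposable with indecomposable quotient. Their contribution is symmetric in
$Z_1$ and $Z_2$. This proves the first claim.

Consider a triangle $Z_1\xrightarrow{l}Z\to Z_2\to\Sigma Z_1$. The equality
$d(Z)=d(Z_1)+d(Z_2)$ holds if and only if the two connecting morphisms
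$Z_2'\to\Sigma Z_1'$ and $Z_2''\to\Sigma Z_1''$ vanish. In that case $Z\in\cb$, the
morphism $l$ identifies the triple of $Z_1$ with a subobject, and the quotient is
the triple of $Z_2$. Conversely, any morphism which induces such an identification
has cone $Z_2$.

The $\Aut Z_1$-orbits of morphisms which define a given subobject correspond to
the orbits of $1+J(Z_1,Z_1)$ on an affine space $l+J(Z_1,Z)$. These orbits are
affine subspaces, so their number is $1$ modulo $q-1$. Thus
$F_{Z_2Z_1}^Z\equiv(1_{Z_1}*1_{Z_2})(Z)$.
\end{proof}

\subsection{A criterion for freeness}
Let $X_0,X_1$ be the indecomposable summands of $G$, where we allow $G=X_0=X_1$. We
assume that they stay indecomposable over every $K$. Put
\[
a_i=1_{X_i}+1_{\Sigma X_i},\qquad b=1_E+1_{\Sigma E}.
\]
Let $\mg$ be a subalgebra of $\G\otimes\C$. Assume that it contains
$u_E+u_{\Sigma E}$, and elements of $\G$ whose leading terms over every $K$ are $a_0$
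and $a_1$. Assume also that $\Lambda$ and $V$ carry gradings, compatible with parity
and with the multiplications, such that the idempotents of the $X_i$ have degree
$0$. It then makes sense to speak of graded triples, where $\delta$ has degree $0$,
and of their graded subobjects.

The value on $T$ of a polynomial in $a_0,a_1,b$ is a weighted count of complete
flags of subobjects of $T$. If $T$ is graded, its \emph{graded value} is the same
count restricted to flags of graded subobjects.

\begin{lemma}\label{l:criterion}
Let $x_0,x_1$ be Lie monomials in $a_0,a_1,b$ which have the same positive total
degree in $a_0,a_1$. Suppose that for each word $w$ in the letters $0,1$ we are given
a graded triple $T_w$ over $k$, with $T_\emptyset=0$. Suppose that for $w=iw'$ there
is a graded subobject $B_w\subseteq T_w$ whose quotient is $T_{w'}$, up to shifts of
degree and parity, and that the graded values satisfy the following over every $K$.
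\begin{itemize}
\item[(i)] $x_i(B_w)$ is congruent modulo $q-1$ to a nonzero integer independent of
$K$, and $x_i$ vanishes on all other graded subobjects of $T_w$.
\item[(ii)] If $i=0$, then $x_1$ vanishes on all graded subobjects of $T_w$.
\end{itemize}
Then $\mg$ is large.
\end{lemma}
\begin{proof}
Let $T$ be a graded triple, and let $N$ bound the differences of the degrees which
occur in $U\oplus P$. Let $c\in K^*$ act by $c^j$ in degree $j$. This permutes the
complete flags and preserves their weights. A flag fixed by an element of order
greater than $N$ is graded. So the orbit of any other flag has $(q-1)/e$ elements
with $e\le N$. Hence the value and the graded value agree modulo $q-1$ after
multiplication by $N!$.

For a word $v=v_1\cdots v_l$ put $x_v=x_{v_1}*\dots*x_{v_l}$. Counting the summands of
$P$ shows that $x_v(T_w)=0$ unless $v$ and $w$ have the same length. Suppose that
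they do. By (i) and (ii), the graded value $x_v(T_w)$ is zero if $v$ is
lexicographically greater than $w$, and it is congruent to a fixed nonzero integer
if $v=w$.

Let $\tilde x_0,\tilde x_1\in\mg$ be the corresponding monomials in the given elements
of $\mg$. Let $R$ be a nonzero Lie polynomial in two variables with integer
coefficients. Give the variables the filtration degrees of $x_0$ and $x_1$, and let
$\bar R$ be the component of $R$ of highest degree. By Lemma~\ref{l:leading}, the part
of $R(\tilde x_0,\tilde x_1)$ of this degree is $\bar R(x_0,x_1)=\sum_vc_vx_v$. Among the
words of some fixed length with $c_w\ne0$, choose the least one, $w$. Then
$N!\,\bar R(x_0,x_1)(T_w)$ is congruent modulo $q-1$ to a nonzero integer independent
of $K$. So $R(\tilde x_0,\tilde x_1)$ is not a torsion element of $\G$. Therefore
$\tilde x_0$ and $\tilde x_1$ generate a free Lie algebra.
\end{proof}

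In the three applications below $\delta$ is injective. Hence every monomial which
starts with $b$ vanishes on all subobjects of $T_w$. We write $w=w_1\cdots w_m$.

\subsection{Two large configurations}

\begin{lemma}\label{l:three}
An exceptional pair $(E,F)$ of dimension at least $3$ is large.
\end{lemma}
\begin{proof}
Take $G=F$, so that $\Lambda=k$, and write $a=a_0=a_1$. Choose independent vectors
$v_0,v_1,v_2\in V$, each even or odd, and grade $V$ so that $v_l$ has degree $l$. Put
$x_0=[a,[a,b]]$ and $x_1=[x_0,b]$.

Let $P$ have a basis $f_j,f_j'$, for $1\le j\le m$, with degrees $2j$ and $2j-1$. Let
$U$ have a basis $e_j$ of degree $2j$, together with vectors $e_j'$ of degree $2j-1$
for those $j$ with $w_j=1$. Define $T_w$ by
\[
\delta(e_j)=f_j\otimes v_0+f_j'\otimes v_1+f_{j-1}\otimes v_2,\qquad
\delta(e_j')=f_j'\otimes v_0,
\]
where $f_0=0$. These formulas connect the basis vectors into a tree, so their
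parities can be chosen to make $\delta$ even.

Graded subobjects are spanned by basis vectors. If such a subobject has $\dim P_1=2$,
it contains no $e_j$ with $j\ge2$. On a subobject spanned by $e_j'$, $f_j'$ and one
more basis vector of $P$, the graded value of $x_0=aab-2aba+baa$ is $2-2=0$. So $x_0$
is nonzero only on $\langle f_1,f_1',e_1\rangle$, where its value is $2$. It follows
that $x_1$ is nonzero only on $\langle f_1,f_1',e_1,e_1'\rangle$. This subobject exists
only if $w_1=1$, and the value there is again $2$. Now apply Lemma~\ref{l:criterion}.
\end{proof}

\begin{lemma}\label{l:two}
Let $(E,X_0)$ and $(E,X_1)$ be exceptional pairs with $X_1\not\cong X_0,\Sigma X_0$, and
let $G=X_0\oplus X_1$. The Lie algebra $\mg$ generated by the elements attached to $E$,
$X_0$, $X_1$ and their shifts is large in each of the following cases.
\begin{itemize}
\item[1)] $V$ is the direct sum of two $\Lambda$-subsupermodules, each of which has
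nonzero components in both $\Hb(E,X_0)$ and $\Hb(E,X_1)$.
\item[2)] Both pairs are Kronecker pairs, and $\Hb(X_0,X_1)$ and $\Hb(X_1,X_0)$ have
dimension at most $1$.
\end{itemize}
\end{lemma}
\begin{proof}
1) Place $\Lambda$ in degree $0$ and the two summands of $V$ in degrees $0$ and $1$. Put
$x_i=[a_i,b]$. Let $P=P_1\oplus\dots\oplus P_m$, where $P_j$ is the projective attached to
$X_{w_j}$ or to its shift, placed in degree $j$. Choose nonzero vectors
$v_j,v_j'\in P_j\otimes_\Lambda V$, each even or odd, of degrees $j$ and $j+1$. Let $U$ have
a basis $e_j$ of degree $j$, and put $\delta(e_j)=v_j+v_{j-1}'$ with $v_0'=0$. As before,
the parities can be chosen to make $\delta$ even. The graded summands of $P$ are sums
of the $P_j$. So $(ke_1,P_1)$ is the only graded subobject with one summand on each side.
There $x_{w_1}$ has the value $1$ and the other $x_i$ vanishes. Apply
Lemma~\ref{l:criterion}.

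2) The compositions $X_0\to X_1\to X_0$ and $X_1\to X_0\to X_1$ vanish. So $\Lambda$ is a
Nakayama algebra with radical square zero, and $V$ is a direct sum of supermodules with
dimension vectors $(1,0)$, $(0,1)$ and $(1,1)$. Since $V$ has dimension vector $(2,2)$, they
can be grouped into two summands of dimension vector $(1,1)$. So 1) applies.
\end{proof}

\subsection{Extensions of a Kronecker pair}\label{s:kronecker}
Let $(L_0,L_1)$ be a Kronecker pair and $\ck=\langle L_0,L_1\rangle$. Choose a basis $s,t$ of
$\Hb(L_0,L_1)$ whose members are even or odd. The endomorphism superalgebra $\Gamma$ of
$L_0\oplus L_1$ is the Kronecker algebra. As it is hereditary, every object of $\ck$ is
isomorphic to a $\Gamma$-supermodule, and
\begin{equation}\label{e:hom}
\Hb(X,Y)=\Hom_\Gamma(X,Y)\oplus\Ext^1_\Gamma(X,Y),
\end{equation}
where the right side is computed for the underlying modules. Placing the two summands in
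degrees $0$ and $1$ is compatible with composition, as one sees from two-term projective
resolutions.

Mutation produces pairs $(L_j,L_{j+1})$ for all $j\in\Z$. If we forget parities and pass to
the projective line, then $L_j$ becomes $\co(j)$ and the regular modules become the torsion
sheaves. The \emph{length} of a regular module is its dimension at either vertex. A regular
supermodule of length one is annihilated by a unique line in $\Hb(L_0,L_1)$, its
\emph{support}. For two such supermodules, $\Hb$ has dimension $2$ if the supports agree, and
is zero otherwise.

\begin{proposition}\label{p:triple}
Let $(E,L_0,L_1)$ be a small exceptional sequence, and let $M\in\ck$ represent the restriction
of $\Hb(E,-)$ to $\ck$. Then $M$ is zero or regular of length one. In particular, the
dimension of $\Hb(E,L_j)$ is at most $1$ and does not depend on $j$.
\end{proposition}

If $M$ has support $x$, we say that $E$ is \emph{attached at} $x$. Equivalently, $\Hb(E,L_0)$
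is nonzero with annihilator $x$.

\begin{proof}
Each pair $(E,L_j)$ is a minor, so $\dim\Hb(M,L_j)\le2$ for all $j$ by Lemma~\ref{l:three}. A
preprojective or preinjective summand of the underlying module would make these dimensions
unbounded. So $M$ is regular of length at most $2$. Suppose that the length is $2$. If the
supermodule $M$ decomposes over some extension of $k$, then Lemma~\ref{l:two}\,1) applies to
$X_i=L_i$. So assume that it does not.

\emph{Step 1: the form of $M$.} After enlarging $k$, changing the basis $s,t$ and applying
shifts, we may assume that $s$ is even and acts invertibly on $M$, and that
\[
M=k[z]/(p),\qquad z=t/s,\quad p=z^2-\lambda,
\]
where $\lambda=0$ if $t$ is even. In the untwisted case this is the Jordan normal form. In the
twisted case one of $s,t$ acts invertibly, since otherwise $M$ would split according to its
support. Then $z$ acts as a nonzero odd operator on a superspace of dimension $2$, which gives
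the claim.

Put $R_n=k[z]/(p^n)$, $X_0=R_1=M$, $X_1=R_2$ and $G=X_0\oplus X_1$. The even endomorphism ring of
$R_n$ is local with residue field $k$.

\emph{Step 2: the leading terms.} Normalize $L_{2n}$ so that $s^{2n}:L_0\to L_{2n}$ is even, and
consider $c_n=[u_{L_0},u_{\Sigma L_{2n}}]$ for $n=1,2$. By Proposition~\ref{p:mutation} it lies in
the Lie algebra of the sequence. The cone of a morphism $L_{2n}\to L_0$ is, up to shift,
preprojective of rank two. It is therefore a sum of two shifted objects $L_j$ and does not
contribute. The cone of a nonzero even form $f:L_0\to L_{2n}$ is regular. It has $d=0$ unless $f$
has a factor in common with $p$. If there is a common factor and the cone is indecomposable, then
$f$ is a multiple of $s^{2n}p^n$ and the cone is a shift of $R_n$. By Lemma~\ref{l:lines}, the
leading term of $c_n+\Sigma c_n$ is thus $\pm a_{n-1}$.

\emph{Step 3: the triples.} Grade $\Lambda$ and $V=\Hb(M,G)$ by \eqref{e:hom}. If $Y$ is a shift of
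$X_0$ or $X_1$, write $V_0(Y)$ and $V_1(Y)$ for the two graded components of $\Hb(M,Y)$. Each is free
of rank one over the two-dimensional superalgebra $\Lambda_0=\End_\Gamma(M)$, and the action of
$\Lambda$ commutes with that of $\Lambda_0$.

Given $w$, choose shifts $Y_j$ of $X_{w_j}$ such that $V_0(Y_j)$ and $V_1(Y_{j-1})$ are isomorphic
superspaces. For $j\ge2$ choose an even linear map $\beta_j:V_0(Y_j)\to V_1(Y_{j-1})$ which is not
$\Lambda_0$-linear. It exists because the even linear maps form a space of twice the dimension of
that of the even $\Lambda_0$-linear maps. Put $\beta_1=0$. Let $P=\bigoplus P_j$, where
$P_j=\Hb(G,Y_j)$ is generated in degree $j$. The component of degree $j$ of $P\otimes_\Lambda V$ is
$V_0(Y_j)\oplus V_1(Y_{j-1})$. Let $U=\bigoplus U_j$, with $U_j=V_0(Y_j)$ in degree $j$, and put
$\delta(u)=u+\beta_j(u)$ for $u\in U_j$. This defines $T_w$. Put $x_i=[[a_i,b],b]$.

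An indecomposable graded summand $P'$ of $P$ is the graph of a morphism $P_j\to P_{j-1}$ for some
$j$, where $P_0=0$. This morphism induces a $\Lambda_0$-linear map $\mu:V_0(Y_j)\to V_1(Y_{j-1})$, and
\[
\delta^{-1}(P'\otimes_\Lambda V)=\ker(\beta_j-\mu)\subseteq U_j .
\]
This space has dimension $2$ only if $j=1$. So $(U_1,P_1)$ is the only graded subobject which consists
of a two-dimensional superspace and an indecomposable projective. On it, $x_i$ has the graded value
$a_i(Y_1)$ times the number of complete flags in the superspace $U_1$. That number is $2$ or $q+1$,
and $a_i(Y_1)$ is nonzero exactly when $i=w_1$. By Lemma~\ref{l:criterion} the sequence is large, a
contradiction.
\end{proof}

\section{The small exceptional sequences}\label{s:class}

\begin{theorem}\label{t:main}
Let $\bE$ be a connected exceptional sequence. Then either $\mg(\bE)$ contains a free Lie algebra of
rank two, or $\bE$ is equivalent to one of the following:
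\begin{itemize}
\item[1)] the sequence of simple modules of a Dynkin quiver;
\item[2)] the sequence $\bE_\X$ of a domestic weighted projective line;
\item[3)] a twisted cycle;
\item[4)] the sequence $\bE_\X$ of a tubular weighted projective line.
\end{itemize}
In these four cases $\mg(\bE)$ has polynomial growth of degree $0$, $1$, $1$ and $2$ respectively, so
the two possibilities exclude each other.
\end{theorem}

The last sentence follows from Propositions~\ref{p:mutation} and~\ref{p:examples}. The proof of the
alternative occupies this section.

\subsection{Two more large configurations}

\begin{lemma}\label{l:samepoint}
Let $(F_1,F_2,L_0,L_1)$ be an exceptional sequence in which $(L_0,L_1)$ is a Kronecker pair. If $F_1$
and $F_2$ are orthogonal and attached at the same point, then the sequence is large.
\end{lemma}
\begin{proof}
Shift the $F_i$ so that the nonzero morphisms $F_i\to L_0$ are even. Let $X$ be the cone of
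$F_1\oplus F_2\to L_0$, which is the left mutation of $L_0$ through $F_2$ and $F_1$. The map
\[
\Hb(L_0,L_1)\to\Hb(F_1,L_1)\oplus\Hb(F_2,L_1)
\]
has rank one, so $(X,L_1)$ is a Kronecker pair. The long exact sequences also show that $\Hb(L_0,X)$
and $\Hb(X,L_0)$ are one-dimensional. Finally $X$ is not a shift of $L_0$, since $\Hb(F_1,X)=0$. Apply
the dual of Lemma~\ref{l:two}\,2) to the pairs $(L_0,L_1)$ and $(X,L_1)$.
\end{proof}

\begin{lemma}\label{l:twopairs}
A connected exceptional sequence is large if it contains two disjoint Kronecker pairs, each formed by
consecutive members.
\end{lemma}
\begin{proof}
Suppose that the sequence is small.

\emph{Step 1: reduction to length four.} Regard each of the two pairs as a single vertex, choose a
shortest path between these vertices, and delete the members which are not on it. Suppose that the
path has inner vertices. Let $H$ be the one adjacent to the second pair $(L_0,L_1)$. This pair is
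orthogonal to all other remaining members, so we can move it next to $H$ and mutate it through $H$. We
obtain a Kronecker pair $(L_0^\flat,L_1^\flat)$, in which each $L_i^\flat$ is an extension of a shift of
$L_i$ and a shift of $H$, by Proposition~\ref{p:triple} or its dual. For each other member $Y$ we have,
up to shift,
\[
\Hb(Y,L_i^\flat)\cong\Hb(Y,H),\qquad \Hb(L_i^\flat,Y)\cong\Hb(H,Y).
\]
So deleting $H$ leaves a shorter path. We may therefore assume that the sequence is
$(F_0,F_1,L_0,L_1)$ and that some $\Hb(F_i,L_j)$ is nonzero.

\emph{Step 2.} By Proposition~\ref{p:triple} and its dual, all the spaces $\Hb(F_i,L_j)$ are
one-dimensional. So $\Hb(F_i,-)$ is represented on $\ck=\langle L_0,L_1\rangle$ by a regular supermodule
$M_i$ of length one. The right mutation $F_1'$ of $F_1$ through $L_0$ and $L_1$ lies in a triangle
$F_1'\to F_1\to M_1\to\Sigma F_1'$, and $(F_0,L_0,L_1,F_1')$ is small. Consider the map
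\[
\Hb(F_0,F_1)\to\Hb(F_0,M_1)=\Hb(M_0,M_1).
\]
Its source has dimension $2$, and its target has dimension $0$ or $2$. Hence the pair $(F_0,F_1')$ has
dimension $0$, $2$ or $4$. Lemma~\ref{l:three} excludes $4$.

Suppose that the dimension is $2$. Since $\Hb(M_1,F_1)=0$, the space $\Hb(F_1',F_1)$ is
one-dimensional. So is $\Hb(F_1,F_1')$, because $\Hb(F_1,M_1)=\Hb(M_1,M_1)$ has dimension $2$. Also $F_1'$
is not a shift of $F_1$, since $\Hb(F_1',L_0)=0$. Lemma~\ref{l:two}\,2), applied to $(F_0,F_1)$ and
$(F_0,F_1')$, gives a contradiction.

Suppose that the dimension is $0$. Then $\Hb(M_0,M_1)\ne0$, so $M_0$ and $M_1$ have the same support $x$.
Left mutation through $F_0$ is an equivalence $L\mapsto L^\flat$ from $\ck$ onto its image, and
$(L_0^\flat,L_1^\flat,F_0,F_1')$ is small. Up to shift, and naturally in $L\in\ck$, we have
\[
\Hb(L^\flat,F_0)\cong\Hb(M_0,L)^*,\qquad
\Hb(L^\flat,F_1')\cong\Hb(L,F_1')\cong\Hb(L,M_1).
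\]
So $F_0$ and $F_1'$ are orthogonal and, in the dual sense, both are attached at $x$. This contradicts the
dual of Lemma~\ref{l:samepoint}.
\end{proof}

\subsection{The ADE case}

\begin{lemma}\label{l:dynkin}
Let $\bC$ be the sequence of simple modules of a Dynkin quiver with underlying graph $\Delta$. Let
$M\in\langle\bC\rangle$ be nonzero, with $\dim\Hb(M,X)\le1$ for all indecomposable $X$. Then there is a
vertex $i$ with the following property. For every orientation of $\Delta$, the sequence $\bC$ is
equivalent to a sequence of simple modules $S_v$ for this orientation such that
$\dim\Hb(M,S_v)=\delta_{vi}$.
\end{lemma}
\begin{proof}
If $M$ had two indecomposable summands $M_1$ and $M_2$, every root would lie in the kernel of one of the
nonzero linear forms $\chi(M_1,-)$ and $\chi(M_2,-)$. But an irreducible root system is not contained in
the union of two hyperplanes. So $M$ is indecomposable. Let $i$ be the vertex which labels its
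Auslander--Reiten orbit. For every orientation there is a slice of that shape through $M$, and $M$ is the
projective module at $i$ for this slice. Now use (E3).
\end{proof}

\begin{proposition}\label{p:ADE}
Let $\bE$ be connected, and suppose that no minor of $\bE$ is a pair of dimension at least $2$. Then $\bE$
is equivalent to the sequence of simple modules of a Dynkin quiver.
\end{proposition}
\begin{proof}
We use induction on the length. A connected graph has a vertex whose removal leaves it connected. So by
(E1) we may assume that $\bE=(E,\bC)$ with $\bC$ connected, and by induction that $\bC$ comes from a Dynkin
quiver. By (E3), the object of $\langle\bC\rangle$ which represents $\Hb(E,-)$ satisfies the hypothesis of
Lemma~\ref{l:dynkin}. So we may assume that $E$ is joined to exactly one member of $\bC$, by a pair of
dimension $1$. The graph of $\bE$ is then a tree, and all products of morphisms between distinct members
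vanish. After shifts, $\bE$ is the sequence of simple modules of a quiver $Q$ whose graph is this tree.

Suppose that $Q$ is not Dynkin. Then it has a full Euclidean subquiver $Q_0$. An extending vertex $e$ of
$Q_0$ is a leaf, so $S_e$ can be placed first or last among the simples of $Q_0$. Let $X$ be the
indecomposable module over $Q_0\setminus\{e\}$ which corresponds to the highest root. By (E3), the objects
$X$ and $S_e$ form a minor of $\bE$. As $(X,S_e)=-2$, this pair has dimension at least $2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\bE$ be connected and small. We use induction on its length. By Lemma~\ref{l:three}, no minor is a pair
of dimension at least $3$. If no minor is a Kronecker pair, Proposition~\ref{p:ADE} gives case 1). Otherwise
we may assume by (E1) that
\[
\bE=(\bC_1,\dots,\bC_r,L_0,L_1),
\]
where $(L_0,L_1)$ is a Kronecker pair and the $\bC_j$ are connected and pairwise orthogonal. We show that
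$\bE$ is equivalent to a squid.

Fix $j$. The sequence $(\bC_j,L_0,L_1)$ is connected. By Lemma~\ref{l:twopairs} and (E1), no minor of $\bC_j$
is a Kronecker pair. So by Proposition~\ref{p:ADE} we may assume that $\bC_j$ comes from a Dynkin quiver, with
graph $\Delta$. By (E3) and Proposition~\ref{p:triple}, we have $\dim\Hb(X,L_0)\le1$ for every indecomposable
$X\in\langle\bC_j\rangle$. Apply the dual of Lemma~\ref{l:dynkin} to the object which represents $\Hb(-,L_0)$.
It gives a vertex $i$, and we choose the orientation in which all arrows point towards $i$. Now $\bC_j$
consists of simple modules $S_v$. The module $S_i$ is attached at some point $x_j$, and by
Proposition~\ref{p:triple} the other $S_v$ are orthogonal to both $L_0$ and $L_1$.

Every indecomposable projective $P_v$ has socle $S_i$, and $P_v/S_i$ has no composition factor $S_i$. So the
inclusion induces isomorphisms $\Hb(P_v,L)\cong\Hb(S_i,L)$ for $L\in\langle L_0,L_1\rangle$, and $P_v$ is
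attached at $x_j$. Suppose that $\Delta$ is not a line with end point $i$. Then there are two vertices $v,v'$
which are not connected by an oriented path. The modules $P_v$ and $P_{v'}$ are orthogonal, and
$(P_v,P_{v'},L_0,L_1)$ is a minor of $\bE$ by (E2). This contradicts Lemma~\ref{l:samepoint}. So $\Delta$ is a
line which ends in $i$. The same lemma shows that the points $x_1,\dots,x_r$ are distinct. Thus we have a squid.

By Lemma~\ref{l:squid}, $\bE$ is equivalent to a twisted cycle or to some $\bE_\X$. In the second case, delete
$\co(\vec c)$. The resulting sequence is connected, small and shorter, so by induction it belongs to the list.
In particular its symmetric form is positive semidefinite. The Gram matrix of this form is the Cartan matrix of
the star of $\X$. Hence the star is Dynkin or Euclidean, and $\X$ is domestic or tubular. \qed

\section{Elliptic Lie algebras and exceptional singularities}\label{s:appl}

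\subsection{Elliptic and toroidal Lie algebras}
Let $\ms$ be a finite-dimensional simple complex Lie algebra, and put
$\ms_m=\ms\otimes\C[t_1^{\pm1},\dots,t_m^{\pm1}]$. The toroidal Lie algebra in $m$ variables is the universal
central extension of $\ms_m$. For $m=2$ and $\ms$ simply-laced it is the derived algebra of the elliptic Lie
algebra \cite{SY}.

\begin{corollary}\label{c:elliptic}
Let $\bE$ be any exceptional sequence, let $m\ge2$, and let $\varphi:\mg(\bE)\to\ms_m$ be a surjective
homomorphism. Unless $m=2$ and $\ms$ has type $D_4$, $E_6$, $E_7$ or $E_8$, the kernel of $\varphi$ contains a free
Lie algebra of rank two. In particular, no exceptional sequence generates an elliptic Lie algebra of type
$A_l^{(1,1)}$ with $l\ge1$ or $D_l^{(1,1)}$ with $l\ge5$, or a toroidal Lie algebra in three or more variables,
even up to central extensions.
\end{corollary}
\begin{proof}
The connected components of $\bE$ generate commuting ideals. Two nonzero ideals of $\ms_m$ do not commute, so we
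may assume that $\bE$ is connected. The growth of $\ms_m$ is polynomial of degree $m$. If $\bE$ is small, it is
therefore in case 4) of Theorem~\ref{t:main}, and $m=2$. The type of $\ms$ is then read off from the
finite-dimensional simple quotients. If $\bE$ is large, a free subalgebra of rank two cannot embed in $\ms_m$. So it
meets $\ker\varphi$ in a nonzero ideal, and this ideal is free of rank at least two by the Shirshov--Witt theorem.
\end{proof}

\begin{corollary}
Let $A$ be a connected triangular algebra. Then $\mg(A)$ is a central extension of some $\ms_m$ with $m\ge2$ if and
only if $A$ is derived equivalent to a tubular weighted projective line.
\end{corollary}
\begin{proof}
Such a central extension is small and has at least quadratic growth. So the sequence of simple modules is equivalent
in $\cR_A$ to a squid with at least three arms. Mutations commute with the functor $\cd^b(A)\to\cR_A$, so this squid
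lifts to a complete exceptional sequence in $\cd^b(A)$. There the space $\bigoplus_i\Hom(L_0,\Sigma^iL_1)$ has three
distinct homogeneous lines, so it is concentrated in one degree. As in Lemma~\ref{l:squid}, the lifted sequence is
then $\bE_\X$ up to shifts, and $\cd^b(A)\cong\cd^b(\coh\X)$. Conversely, all complete exceptional sequences in
$\cd^b(\coh\X)$ are equivalent \cite{KM}, and Proposition~\ref{p:examples} applies.
\end{proof}

For example, let $A$ be the algebra of \cite[\S 3.2]{Fu}, with quiver $3\rightrightarrows2\rightrightarrows1$ and
relations $\beta_1\alpha_1=\beta_2\alpha_2=0$. Its Grothendieck group is the root lattice of $A_1^{(1,1)}$. Its three
simple modules contain two Kronecker pairs, so $\mg(A)$ is large by Proposition~\ref{p:triple}. The algebras of
\cite[\S 5.3]{Fu} are large as well, by the dual of Lemma~\ref{l:samepoint}.

\begin{remark}\label{r:scope}
Corollary~\ref{c:elliptic} concerns the Lie algebra generated by an exceptional sequence, and not its subalgebras.
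Indeed, real root vectors of $E_8^{(1,1)}$ generate central extensions of $\ms_2$ for the types $A_l$ and $D_l$ with
$l\le8$. We do not know whether this can happen for $l\ge9$ inside some Ringel--Hall Lie algebra. Nor have we
determined the growth of the Lie algebra generated by the simple modules of an algebra with oriented cycles.
\end{remark}

\subsection{The 14 exceptional unimodular singularities}
Let $C$ be the canonical algebra of a weighted projective line $\X$, and let $P$ be an indecomposable projective
$C$-module. The one-point extension $A=C[P]$ is an \emph{extended canonical algebra}. The categories of graded matrix
factorizations of the $14$ exceptional unimodular singularities are the derived categories of such algebras, with $\X$
wild and with three weights \cite{KST,LdP}.

In the Lie algebra of the lattice vertex algebra of $K_0(A)$, the vertex operators of the simple modules generate a
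subalgebra of the part of conformal weight one. So all of its roots satisfy $(\alpha,\alpha)\le2$. The next theorem
shows that neither $\mg(A)$ nor the whole Ringel--Hall Lie algebra of $\cR_A$ is isomorphic to it as a $K_0(A)$-graded
Lie algebra.

\begin{theorem}\label{t:saito}
Let $A$ be an extended canonical algebra of a wild weighted projective line. Then $(\alpha,\alpha)$ is unbounded on the
set of $\alpha$ with $\mg(A)_\alpha\ne0$.
\end{theorem}
\begin{proof}
Identify $\cd^b(C)$ with $\cd^b(\coh\X)$ so that $P=\co$. A shift $E$ of the simple module at the extension vertex
satisfies $\Hb(X,E)=0$ and $\Hb(E,X)=\Hb(\co,X)$ for all sheaves $X$. Put $L_i=\tau^i\co=\co(i\vec\omega)$. By (E2) and
Proposition~\ref{p:mutation}, all $u_{L_i}$ lie in $\mg(A)$. Since $\X$ is wild, $\Hom(L_j,L_i)=0$ for $j>i$, and the
Riemann--Roch formula gives
\begin{equation}\label{e:RR}
\chi(L_i,L_j)=\kappa(j-i)+O(1)\qquad\text{with }\kappa>0 .
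\end{equation}

Fix $m>0$. Define sheaves $X_j$, for $-m\le j\le m$, by $X_{-m}=L_{-m}$ and by non-split extensions
$0\to L_j\to X_j\to X_{j-1}\to0$. By Serre duality, $\Ext^1(X_{j-1},L_j)$ is one-dimensional and restricts isomorphically
to $\Ext^1(L_{j-1},L_j)$. An endomorphism of $X_j$ preserves the filtration by the $L_i$, and it acts by the same scalar on
consecutive factors. So $X_j$ is indecomposable over every $K$.

Put $f_{-m}=u_{L_{-m}}$ and $f_j=[u_{L_j},f_{j-1}]$. Every object $Y$ which occurs in $f_{j-1}$ is a sheaf filtered by
$L_{-m},\dots,L_{j-1}$, so $\Hom(L_j,Y)=0$. Hence an exact sequence $0\to Y\to X_j\to L_j\to0$ would be split by the inclusion
$L_j\subseteq X_j$, and there is none. On the other hand $\Hom(L_j,X_j)$ is one-dimensional. By induction, the coefficient of
$u_{X_j}$ in $f_j$ is $1$.

Let $X=X_m$, $V=\Hb(E,X)$ and $v_i=\dim V^i$. Use Section~\ref{s:leading} with $G=X$, and let $Z$ be the cone of
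$V^1\otimes E\to X$, which is indecomposable. Bracketing with $u_E$ does not change the component $Z'$ of an object. So only the
term $u_X$ of $f_m$ contributes to the coefficient of $u_Z$ in $(\ad u_E)^{v_1}f_m$. By Lemma~\ref{l:leading}, this coefficient
is, up to sign, the number of complete flags in $V^1$. That number is $v_1!$ modulo $q-1$. Therefore $\mg(A)_\alpha\ne0$ for
$\alpha=[X]+v_1[E]$, and
\[
\tfrac12(\alpha,\alpha)=\chi(X,X)+v_1(v_0-v_1)+v_1^2=\chi(X,X)+v_0v_1 .
\]

Let $X^+\subseteq X$ be the subsheaf with factors $L_0,\dots,L_m$. Then $v_0\ge\chi(\co,X^+)$ and $v_1\ge-\chi(\co,X/X^+)$. By
\eqref{e:RR}, both are at least $\kappa m^2/2-O(m)$. In $\chi(X,X)=\sum_{i,j}\chi(L_i,L_j)$ the linear terms cancel, so
$\chi(X,X)=O(m^2)$. Thus $(\alpha,\alpha)$ tends to infinity with $m$.
\end{proof}

\end{document}
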